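# Minimum Stable Cut: Optimal Bases and the Factor-Two Threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

A cut of an edge-weighted graph is stable if moving one vertex to the other side never increases its weight. MIN STABLE CUT asks for the lightest such cut. Lampis solved it in time $(\Delta W)^{O(\mathrm{tw})}n^{O(1)}$ and in time $2^{O(\Delta\,\mathrm{tw})}(n+\log W)^{O(1)}$, where $\Delta$ is the maximum degree and $W$ the maximum weight. His main theorem says that, under the ETH, these exponents are optimal up to constant factors, even for pathwidth.

We determine the exact base for pathwidth. Let $s(k,W)$ be the largest number of distinct subset sums of $k$ integers from $\{1,\dots,W\}$, and let $\beta=2s(\lfloor\Delta/2\rfloor,W)$. For every fixed $\Delta\ge3$ and $W\ge1$, the problem can be solved in time $\beta^{\mathrm{pw}}n^{O(1)}$. It cannot be solved in time $(\beta-\varepsilon)^{\mathrm{pw}}n^{O(1)}$ unless the pw-SETH, and hence the SETH, is false.

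For treewidth we match this base exactly on unweighted graphs, and up to a factor polynomial in $\Delta$ for unary weights. The correct dependence for unary weights is therefore $2^{(1/2\pm o(1))\Delta\,\mathrm{tw}}$. The best previous constant, which follows from work of Lampis and Lu, was $2/3$.

Finally, every stable cut is a $2$-approximation, and we show that any better ratio is nearly as expensive as the optimum. It requires base $2^{\lfloor\Delta/2\rfloor+1}-4$ for all $\Delta\ge 6$. It is also subject to both ETH lower bounds of Lampis, with vertex cover in place of pathwidth.

## 1 Introduction

Color the vertices of an edge-weighted graph with $0$ and $1$. The resulting cut is *stable* if, at every vertex, the cut edges carry at least half of the incident weight. Stable cuts are the local optima of MAX CUT under single flips, and the pure Nash equilibria of the cut game. MIN STABLE CUT asks for a stable cut of minimum weight, so it measures the worst outcome of local search, or of selfish play, on a given graph.

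Lampis [7] studied this problem for the parameters treewidth and maximum degree. He gave algorithms with parameter dependence $(\Delta W)^{O(\mathrm{tw})}$ and $2^{O(\Delta\,\mathrm{tw})}$, and proved that the ETH excludes the running times $(nW)^{o(\mathrm{pw})}$ and $2^{o(\Delta\,\mathrm{pw})}(n+\log W)^{O(1)}$. More recently, Lampis and Lu [9] sharpened the bounds on the width of the square of a graph. Combined with the second algorithm of [7], their bounds give dependence $2^{\lfloor\Delta/2+1\rfloor\mathrm{pw}}$ and $2^{\lfloor2\Delta/3+1\rfloor\mathrm{tw}}$.

This leaves three questions. What are the true bases? Does treewidth really cost more than pathwidth? And does it help to settle for an exactly stable cut of approximately minimum weight?

**Our results.** Let $s(k,W)$ be the maximum number of distinct subset sums of a list of $k$ integers from $\{1,\dots,W\}$, and put
$$\beta(\Delta,W)=2\,s(\lfloor\Delta/2\rfloor,W).$$

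- Our main result is that, under the pw-SETH, $\beta(\Delta,W)$ is the optimal base for pathwidth, for **every** $\Delta\ge3$ and $W\ge1$ (Theorems 1 and 4). This base grows from $2\lfloor\Delta/2\rfloor+2$ for unit weights to $2^{\lfloor\Delta/2\rfloor+1}$ for unrestricted weights. One formula thus replaces both coarse bounds of [7].

- For treewidth we give pseudo-polynomial algorithms with bases $2\lfloor\Delta W/2\rfloor+2$ and $O(\Delta^6\,2^{\Delta/2})$ (Theorem 2). The smaller of the two is always within a factor $\Delta^{O(1)}$ of the lower bound. For unary weights, this lowers the constant in the exponent from $2/3$ to the optimal $1/2$. For binary weights, the same dependence gives an exactly stable cut of weight within $1+\eta$ of the optimum (Theorem 12).

- For every $\Delta\ge6$, a $(2-\eta)$-approximation requires base at least $2^{\lfloor\Delta/2\rfloor+1}-4$, even with polynomially bounded weights (Theorem 14). For such weights, local search achieves ratio $2$ in polynomial time. We also prove both ETH bounds of [7] for $(2-\eta)$-approximation parameterized by vertex cover (Theorem 15). So the FPT approximation scheme of [7], which relaxes stability, has no counterpart for exactly stable cuts, even with unary weights.

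- For unweighted graphs, the optimal base is $2\lfloor\Delta/2\rfloor+2$ for both pathwidth and treewidth. The problem is NP-hard already for $\Delta=3$ (Corollary 16), where [7] needed $\Delta=6$.

In the lower bound, one vertex must carry both a color and a subset sum across a separator. We check the color through the weight of the cut. Stability then allows the subset sum to drift in only one direction, and a single global checksum excludes any drift. All remaining logic is built from unweighted gadgets of degree three.

The treewidth algorithm has to overcome a different obstacle. Lampis and Lu show that the constant $2/3$ cannot be improved by bounding the width of the square. The bad case is a join node that splits each neighborhood into three equal parts. We use the fact that stability is a threshold condition: the tensor describing it has rank about $2^{\Delta/2}$, however the neighborhood is split.

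**Related work.** Finding any stable cut is PLS-complete [13]; see [7] for a survey of the surrounding literature. Besides [7], the closest work is [9], which treats pure equilibria of general graphical games. Our pathwidth algorithm uses their idea of remembering the smaller half of each neighborhood, and for unrestricted weights its running time already follows from their results. Their pathwidth lower bound concerns the existence of an equilibrium under arbitrary payoffs, so it does not apply to cut games. They ask whether the gap between $1/2$ and $2/3$ can be closed. We close it for MIN STABLE CUT with unary weights, but not for general games.

Tight bases for width parameters go back to Lokshtanov, Marx and Saurabh [11]. Bounds of this kind are known for the related DEFECTIVE COLORING problem [10]. The pw-SETH is due to Lampis [8]. Both [8] and [11] deal with gadgets whose state can drift monotonically. Our carrier vertices refine the propagators of [7], and our twin vertices extend the $K_{2,n}$ reduction of that paper.

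Processing joins through tensor decompositions is developed by Brand, Curticapean, Li and Pratt [1], and the truncated convolution we use is a variant of van Rooij's [12]. Our rank bound combines two known devices. One replaces a threshold by a few equalities, as in [14]. The other counts modulo a prime and subtracts the false positives, as is done for 3SUM in [2, 6].

## 2 Definitions – Preliminaries

An instance is a simple graph $G=(V,E)$ on $n$ vertices with weights $w:E\to\{1,\dots,W\}$. We write $E(v)$ for the set of edges at $v$, $d(v)=|E(v)|$, and $d_w(v)=w(E(v))$. We identify cuts with colorings $V\to\{0,1\}$, and often identify a vertex with its color. A vertex $v$ is *stable* if its cut edges have weight at least $d_w(v)/2$. Exchanging the two colors changes neither stability nor weight. Summing over all vertices shows that every stable cut has weight between $w(E)/2$ and $w(E)$.

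Throughout, $k=\lfloor\Delta/2\rfloor$. The function $s$ is nondecreasing in $k$. Clearly $s(k,1)=k+1$, and $s(k,W)=2^k$ when $W\ge2^{k-1}$. For $W\le 2^{k-1}$ and $j=\lceil\log_2W\rceil$ we have
$$(k-j+1)W\le s(k,W)\le kW+1. \tag{1}$$
For the left inequality, take the numbers $1,2,\dots,2^{j-1}$ and $k-j$ copies of $W$.

We refer to [3] for tree and path decompositions. A decomposition of width $\mathrm{tw}$ or $\mathrm{pw}$ is always part of the input, and $\mathrm{vc}$ is the size of a given vertex cover. We use two hypotheses.

- **ETH** [5]: there is $c>1$ such that 3-SAT with $m$ clauses cannot be solved in time $O(c^m)$.
- **pw-SETH** [8]: for no $\varepsilon>0$ can 3-SAT be solved in time $(2-\varepsilon)^p|\varphi|^{O(1)}$, given a path decomposition of width $p$ of the primal graph of the formula $\varphi$. This hypothesis is implied by the SETH [8].

We also need a theorem of Frank and Tardos [4]. Given $w\in\mathbb Q^d$ and a positive integer $N$, one can compute in polynomial time a vector $w'\in\mathbb Z^d$ with $\|w'\|_\infty\le2^{4d^3}N^{d(d+2)}$ such that $\operatorname{sign}(w\cdot b)=\operatorname{sign}(w'\cdot b)$ for all $b\in\mathbb Z^d$ with $\|b\|_1\le N-1$.

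## 3 Weighted Min Stable Cut

We give the algorithms in Section 3.1 and the matching lower bound in Section 3.2.

### 3.1 Algorithms

We may assume that $G$ has no isolated vertices.

**Theorem 1.** *MIN STABLE CUT can be solved in time $\beta(\Delta,W)^{\mathrm{pw}+O(1)}(n+\log W)^{O(1)}$.*

*Proof.* Process the edges one at a time, ordered by the first bag that contains both endpoints. Call a vertex *active* if it has both processed and unprocessed edges. At any moment all active vertices lie in a common bag.

The *pivot* of $v$ is the edge in position $\lfloor d(v)/2\rfloor+1$ among the edges at $v$. At most $k$ edges at $v$ precede the pivot, and at most $k$ follow it. For each active vertex we record its color and one number.

- Before the pivot, the number is the weight of its processed cut edges.
- After the pivot, the number is a promise for the weight of its unprocessed cut edges. It must be a subset sum of the weights of its unprocessed edges.

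Hence each active vertex has at most $\beta=\beta(\Delta,W)$ possible records.

To process an edge $e$, we first choose a color for each endpoint seen for the first time, and give that endpoint the number $0$. Let $a=w(e)$ if $e$ is cut and $a=0$ otherwise. We pay $a$, and update the number $x$ of each endpoint $v$ as follows.

- If $e$ precedes the pivot of $v$, the new number is $x+a$.
- If $e$ is the pivot, we choose a promise $y$ with $x+a+y\ge d_w(v)/2$.
- If $e$ follows the pivot, the new promise is $x-a$.

A transition is allowed only if each new promise is a subset sum of the remaining weights at its vertex.

After the last edge at $v$, the only possible promise is $0$. So every promise is kept exactly, and the test at the pivot is the stability condition for $v$. Complete sequences of transitions therefore correspond to stable cuts, and their cost is the weight of the cut. We find a cheapest sequence as a shortest path in a layered graph with at most $\beta^{\mathrm{pw}+1}$ nodes per layer and out-degree at most $\beta^2$. ∎

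**Theorem 2.** *MIN STABLE CUT can be solved*

*(a) in time $(2\lfloor\Delta W/2\rfloor+2)^{\mathrm{tw}}(nW)^{O(1)}$, and*

*(b) in time $R^{\mathrm{tw}+O(1)}(nW)^{O(1)}$, where $R=O(\Delta^6\,2^{\Delta/2})$.*

Part (b) rests on the next lemma. A function $\tau(x,y,z)$ on a product of three finite sets has *rank* at most $r$ if $\tau(x,y,z)=\sum_{i=1}^r f_i(x)g_i(y)h_i(z)$ for some rational-valued functions $f_i,g_i,h_i$. Rank is subadditive and is at most the number of nonzero values. It does not increase when $\tau$ is multiplied by a function of a single argument.

**Lemma 3.** *Let $E(v)$ be partitioned into sets $D_1,D_2,D_3$. For $J_i\subseteq D_i$, let $\tau(J_1,J_2,J_3)$ be $1$ if $w(J_1\cup J_2\cup J_3)\ge d_w(v)/2$, and $0$ otherwise. Then $\tau$ has rank $O(\Delta^6\,2^{\Delta/2})$. Such a decomposition can be computed in time $2^{O(\Delta)}(1+\log W)^{O(1)}$, with numerators and a common denominator of $2^{O(\Delta)}$ bits.*

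*Proof.* **Reducing the weights.** The value of $\tau$ depends only on the sign of a $\pm1$ combination of the weights at $v$. Apply the Frank–Tardos theorem with $N=d(v)+1$. For the purposes of this lemma, we may then assume that the weights are positive integers with sum less than $2^L$, where $L=O(\Delta^3)$. Put $x_j=w(J_j)$ and $\theta=\lceil d_w(v)/2\rceil\ge 1$.

**From a threshold to equalities.** For $0\le i\le L$, define
$$\phi_i=\lfloor x_1/2^i\rfloor+\lfloor x_2/2^i\rfloor+\lfloor x_3/2^i\rfloor-\lceil\theta/2^i\rceil .$$
Then $\phi_L=-1$, and $\tau=1$ if and only if $\phi_0\ge0$. The difference $\phi_i-2\phi_{i+1}$ is the sum of the $i$-th bits of $x_1,x_2,x_3$ and a number in $\{0,1\}$ that depends only on $\theta$ and $i$. In particular, it lies between $0$ and $4$.

It follows that $\phi_{i+1}\ge0$ implies $\phi_i\ge0$. So there is exactly one $i$ with $\phi_i\ge0>\phi_{i+1}$ when $\tau=1$, and there is none when $\tau=0$. For such an $i$, we have $\phi_{i+1}\in\{-1,-2\}$.

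Split into cases according to $i$, the value of $\phi_{i+1}$, and the three $i$-th bits. These data determine $\phi_i$, and we keep the cases with $\phi_i\ge0$. This writes $\tau$ as a sum of at most $16L$ terms. Each term is a product of three single-argument indicators and one function of the form
$$\mathbf 1[\,a_1(J_1)+a_2(J_2)+a_3(J_3)=t\,],$$
where the $a_j$ and $t$ are integers and the two sides always differ by less than $2^{L+3}$.

**The rank of an equality.** For a prime $p$, the indicator of this equality is the indicator of the corresponding congruence modulo $p$, minus the indicator of the *false positives*. These are the triples that satisfy the congruence but not the equality.

There are at most $2^\Delta$ triples, and each is a false positive for at most $L+3$ primes. So one of the first $\lceil2^{\Delta/2}\rceil$ primes has at most $(L+3)2^{\Delta/2}$ false positives. We find it by exhaustive search. It satisfies $p=O(\Delta2^{\Delta/2})$.

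It remains to decompose the congruence. Reduce each $a_j$ to a residue in $\{0,\dots,p-1\}$. Let $\Lambda$ be the linear functional on polynomials in $Z$ of degree at most $3p-3$ that adds up the coefficients of all $Z^i$ with $i\equiv t\pmod p$. By Lagrange interpolation, $\Lambda(f)=\sum_{\zeta=0}^{3p-3}\lambda_\zeta f(\zeta)$ for rationals $\lambda_\zeta$ with denominator $(3p-3)!$. With the convention $0^0=1$, the indicator of the congruence is
$$\Lambda(Z^{a_1+a_2+a_3})=\sum_{\zeta=0}^{3p-3}\lambda_\zeta\,\zeta^{a_1}\zeta^{a_2}\zeta^{a_3}.$$

Each equality therefore has rank $O((L+\Delta)2^{\Delta/2})$. Summing over the $16L$ terms gives the claimed rank. The bounds on time and bit length follow from the construction. ∎

*Proof of Theorem 2.* For later use, we allow edge costs $c:E\to\mathbb Z_{\ge0}$ that are separate from the weights defining stability. We compute the polynomial $\sum X^{c(\text{cut edges})}$, where the sum is over all stable colorings. For the theorem we take $c=w$, and the lowest exponent is the optimum. Both algorithms also work when some colors are prescribed, so an optimal cut can be recovered by fixing colors one at a time.

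We first build a rooted binary tree whose leaves are the edges of $G$. Attach each edge as a new leaf to a bag containing its endpoints, duplicate bags to make the tree binary, and remove or suppress superfluous nodes. For a node $t$, let $E_t$ be the set of edges below $t$, let $V_t$ be the set of their endpoints, and let $E_t(v)=E_t\cap E(v)$. A vertex $v$ is *active* at $t$ if $\emptyset\ne E_t(v)\ne E(v)$.

A vertex that is active at a child of $t$ belongs to the bag of $t$. So at most $\mathrm{tw}+1$ vertices are active at the two children together. In both algorithms the tables at the leaves are computed directly, and the table at the root is the desired polynomial.

**(a)** Let $h_v=\lfloor d_w(v)/2\rfloor$, so that $h_v\le h:=\lfloor\Delta W/2\rfloor$. For a coloring of $V_t$, let $a_v$ be the weight of the uncut edges in $E_t(v)$. For each coloring of the active vertices, we store the sum of
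$$X^{c(\text{cut edges of }E_t)}\prod_{v\text{ active}}y_v^{a_v}$$
over all its extensions to $V_t$ that satisfy $a_v\le h_v$ for every $v\in V_t$.

At an inner node, we go through the at most $2^{\mathrm{tw}+1}$ colorings of the vertices active at the children. For each, we multiply the two stored polynomials and delete every monomial in which some $y_v$ has exponent above $h_v$. For each vertex that ceases to be active, we then set $y_v=1$ and sum over its two colors.

To compute the truncated product, split both factors into parts $f_i$ and $g_j$ that are homogeneous of degrees $i$ and $j$ in the $y$ variables. Evaluate $f_ig_j$ on the grid $\prod_v\{0,\dots,h_v\}$ and interpolate, one coordinate at a time. The result is the remainder of $f_ig_j$ modulo the polynomials $\prod_{a=0}^{h_v}(y_v-a)$. This reduction leaves the wanted monomials unchanged and replaces every other monomial by terms of smaller total degree. Hence the degree-$(i+j)$ part of the remainder is exactly the truncation of $f_ig_j$.

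One product thus takes time $(h+1)^{\mathrm{tw}}(nW)^{O(1)}$, which proves (a).

**(b)** Call $v\in V_t$ *light* at $t$ if $|E_t(v)|\le d(v)/2$, and *heavy* otherwise. Every light vertex is active. A *state* of an active vertex is a color together with a set $J$, where $J\subseteq E_t(v)$ if $v$ is light and $J\subseteq E(v)\setminus E_t(v)$ if $v$ is heavy. There are at most $2^{k+1}$ states. An inactive vertex has one dummy state, with no color and $J=\emptyset$.

A coloring of $V_t$ *matches* a vector $\xi$ of states if the following hold.

- Every active vertex has the color given by its state.
- For every light vertex $v$, its set $J$ is the set of cut edges in $E_t(v)$.
- For every heavy vertex $v$, its set $J$ and the cut edges in $E_t(v)$ together weigh at least $d_w(v)/2$.

Let $F_t(\xi)$ be the sum of $X^{c(\text{cut edges of }E_t)}$ over all colorings that match $\xi$.

Let $t$ have children $t_1,t_2$. For each vertex $v$ that is active at a child, we define a $0/1$ function $\tau_v$ of its states at $t_1$, $t_2$ and $t$. Write $J_1,J_2,J$ for the sets in these states. We require the colors that occur in them to agree, and we require one further condition.

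1. If $v$ lies in only one of $V_{t_1},V_{t_2}$, its state at $t$ equals its state at that child.
2. If $v$ lies in both and is light at $t$, then $J=J_1\cup J_2$.
3. If $v$ lies in both and is heavy at a child, say $t_1$, then $J_1=J_2\cup J$. In this case $v$ is light at $t_2$ and heavy at $t$.
4. If $v$ is light at both children and heavy at $t$, then $w(J_1\cup J_2\cup J)\ge d_w(v)/2$.

A coloring of $V_t$ matches $\xi$ if and only if its two restrictions match vectors $\xi_1,\xi_2$ on which every $\tau_v$ equals $1$. Moreover, these vectors are unique: the coloring determines the sets of light vertices, and conditions 1 and 3 determine the sets of heavy ones. All vertices of $V_{t_1}\cap V_{t_2}$ are active at both children, so colorings counted in the two tables combine consistently. Therefore
$$F_t(\xi)=\sum_{\xi_1,\xi_2}F_{t_1}(\xi_1)\,F_{t_2}(\xi_2)\prod_v\tau_v\big(\xi_1(v),\xi_2(v),\xi(v)\big). \tag{2}$$

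In cases 1–3, $\tau_v$ has at most $2^{k+1}$ nonzero values. In case 4, we apply Lemma 3 once for each color. So for some $R=O(\Delta^62^{\Delta/2})$ with $R\ge2^{k+1}$, we can write every $\tau_v$ as $\sum_{i=1}^Rf_{v,i}\,g_{v,i}\,h_{v,i}$.

We substitute these decompositions into (2) and use Yates's method.

1. Transform $F_{t_1}$ by the matrices $(f_{v,i})_i$, one coordinate $v$ at a time.
2. Transform $F_{t_2}$ in the same way by the matrices $(g_{v,i})_i$.
3. Multiply the two resulting arrays entrywise.
4. Transform the product by the transposes of the matrices $(h_{v,i})_i$.

Every intermediate array has at most $R^{\mathrm{tw}+1}$ entries, and each entry takes $O(R)$ operations to compute. The entries are polynomials of degree at most $c(E)$. Their coefficients have $n2^{O(\Delta)}$ bits, since the coefficients of the tables $F_t$ are integers between $0$ and $2^n$. The total time is
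$$R^{\mathrm{tw}+O(1)}\big(n+c(E)+\log W\big)^{O(1)}, \tag{3}$$
which proves (b). ∎

### 3.2 Tight pw-SETH-based Hardness

We now show that the base in Theorem 1 cannot be improved.

**Theorem 4.** *Let $\Delta\ge3$ and $W\ge1$ be integers, and let $\varepsilon>0$. Suppose that MIN STABLE CUT can be solved in time $(\beta(\Delta,W)-\varepsilon)^{\mathrm{pw}}n^{O(1)}$ on graphs of maximum degree at most $\Delta$ with weights in $\{1,\dots,W\}$. Then the pw-SETH is false.*

We first recall two routine transformations in the form we need. We then describe the construction and prove its properties in a series of lemmas.

An instance of $(q,r)$-EDGE LABELING is a loopless multigraph $\Gamma$ on nodes $1,\dots,T$, of maximum degree at most $r$. Each node has a list of allowed labelings of its incident edges over an alphabet of size $q$. The task is to label all edges so that every node sees an allowed labeling. The *width* $P$ is the maximum, over $t$, of the number of edges $ij$ with $i\le t<j$.

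**Lemma 5.** *For every $q\ge2$ and $0<\varepsilon<1$ there is an $r$ such that $(q,r)$-EDGE LABELING is NP-hard and, under the pw-SETH, cannot be solved in time $(q-\varepsilon)^PT^{O(1)}$.*

*Proof.* Choose $g$ with $(q/(q-\varepsilon))^g>2$, and put $b=\lfloor g\log_2q\rfloor$. Then $(q-\varepsilon)^g<2^b$, so $(q-\varepsilon)^g=(2-\varepsilon')^b$ for some $\varepsilon'\in(0,1)$. Fix a surjection from $g$-tuples of labels onto $\{0,1\}^b$.

A 3-CNF formula with a path decomposition of width $p$ gives a nondeterministic program with $p+1$ one-bit registers. When a variable is introduced, an instruction guesses its value and writes it into a free register. Each clause is tested by one instruction, at a bag that contains its variables. The formula is satisfiable if and only if some run passes all tests. The initial contents of the registers do not matter.

Group the registers into $\lceil(p+1)/b\rceil$ blocks of at most $b$ registers. Each instruction touches at most three blocks. The nodes of $\Gamma$ are the instructions, in order. For each block, we join every two consecutive instructions that touch it by $g$ parallel edges. Through the surjection, the labels of these edges encode the contents of the block between the two instructions.

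A node allows a labeling if its instruction can turn the incoming contents into the outgoing contents and pass its test. Contents before the first use of a block, or after its last use, are unconstrained. Valid labelings then exist exactly when accepting runs do.

We have $r=6g$ and $P\le g\lceil(p+1)/b\rceil$, so $(q-\varepsilon)^P=O((2-\varepsilon')^p)$. The reduction takes polynomial time. Applied with the trivial path decomposition, it also proves NP-hardness. ∎

We write $\mathrm{NAE}(x,y,z)$ for the constraint that $x,y,z$ are not all equal.

**Lemma 6.** *Let $\psi=\psi_1\wedge\dots\wedge\psi_T$ be a 3-CNF formula in which each $\psi_i$ has between $1$ and $\lambda$ clauses, and $\psi_i,\psi_j$ share variables only if $|i-j|\le1$. Let $Y$ be a set of its variables, called terminals. In polynomial time one can construct a system $\Phi$ of inequalities $x\ne y$ and NAE constraints, without negations, whose variables include $Y$ and a variable $\rho$, such that:*

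*(i) An assignment to $Y$ extends to a satisfying assignment of $\psi$ if and only if it extends to a solution of $\Phi$ with $\rho=0$.*

*(ii) Every variable lies in one, two or three inequalities. A variable in an NAE constraint lies in exactly one other constraint, which is an inequality. A terminal lies in exactly one constraint.*

*(iii) The variables and constraints are divided into layers $1,\dots,T$. Each layer has size $O(\lambda)$ and contains a constraint. Constraints of layer $i$ use only variables of layers $i-1$ and $i$. A terminal belongs to the first layer $i$ for which it occurs in $\psi_i$.*

*Proof.* Add variables $\rho_1,\dots,\rho_T$. For $i\ge2$, put the constraint $\mathrm{NAE}(\rho_{i-1},\neg\rho_i,\neg\rho_i)$ in layer $i$. These constraints force all $\rho_i$ to be equal.

Pad each clause to three literals by repetition. Replace a clause $a\vee b\vee c$ of $\psi_i$ by $\mathrm{NAE}(a,b,y)$ and $\mathrm{NAE}(\neg y,c,\rho_i)$, placed in layer $i$, where $y$ is a new variable. When $\rho_i=0$, some value of $y$ satisfies both constraints exactly when the clause is true.

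Next we split the variables. A *use* of $x$ is an occurrence of $x$ in a literal, and a terminal has one extra use. If $x$ has $t$ uses, create copies $x_1,\dots,x_t$, and join consecutive copies by a chain of two inequalities. For the $j$-th use, create a new variable and join it to $x_j$ by a chain of one inequality if the use is negated, and of two otherwise. The new variable takes the place of the literal. For the extra use of a terminal, it becomes the terminal.

Let $\rho$ be a copy of $\rho_1$. Put everything created for $x$ in the first layer in which $x$ occurs. Each variable occurs in at most two consecutive layers, so each layer has size $O(\lambda)$. The other properties hold by construction. ∎

**Encoding the labels.** Fix positive integers $w_1,\dots,w_k$. Let $S$ be their sum, let $\mathcal S$ be the set of their subset sums, and fix an alphabet $Q\subseteq\{0,1\}\times\mathcal S$. Consider an instance $\Gamma$ of $(|Q|,r)$-EDGE LABELING over $Q$, with $T\ge 2$ nodes. The numbers $k$, $r$ and $w_\ell$ are constants.

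An *end* is a pair $(e,i)$, where $i$ is an endpoint of the edge $e$ of $\Gamma$. For each end and each $\ell\in\{1,\dots,k\}$, we introduce terminals $u_{e,i,\ell}$ and $z_{e,i,\ell}$. Define
$$\sigma(e,i)=\sum_{\ell\,:\,u_{e,i,\ell}=z_{e,i,\ell}}w_\ell .$$
We impose three conditions on the terminals.

- **(C1)** At every end, $z_{e,i,1}=\dots=z_{e,i,k}$. We denote the complement of this common value by $\gamma(e,i)$.
- **(C2)** The end $(e,i)$ *proposes* the label $(\gamma(e,i),\sigma(e,i))$ if $i$ is the smaller endpoint of $e$, and the label $(\gamma(e,i),S-\sigma(e,i))$ otherwise. At every node, the proposed labels lie in $Q$ and form an allowed labeling.
- **(C3)** The sum of $\sigma(e,i)$ over all ends is $S\cdot|E(\Gamma)|$.

These conditions do not directly compare the two ends of an edge. That comparison will be made by one vertex of the graph.

**Lemma 7.** *The following are equivalent.*

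*(a) $\Gamma$ has a valid labeling.*

*(b) Some assignment satisfies (C1)–(C3) and has $\gamma(e,i)=\gamma(e,j)$ and $\sigma(e,i)+\sigma(e,j)=S$ for every edge $e=ij$.*

*(c) Some assignment satisfies (C1)–(C3) and has $\gamma(e,i)=\gamma(e,j)$ and $\sigma(e,i)+\sigma(e,j)\ge S$ for every edge $e=ij$.*

*Proof.* Suppose (a) holds. For an edge with label $(\gamma,\sigma)$, choose a set $J$ of indices with $\sum_{\ell\in J}w_\ell=\sigma$, and set all $z$ variables of the edge to $1-\gamma$. Set $u=z$ exactly for the indices in $J$ at the smaller end, and exactly for the indices outside $J$ at the larger end. This gives (b), which implies (c).

If (c) holds, then (C3) forces equality for every edge. So the two ends of each edge propose the same label, and (C2) gives (a). ∎

We express (C1)–(C3) by a formula suitable for Lemma 6. Introduce binary counters $N_0,\dots,N_T$ with $O(\log T)$ bits each. The formula $\psi_i$ checks (C1) and (C2) at node $i$, and checks that $N_i=N_{i-1}+\sum_{e\ni i}\sigma(e,i)$. In addition, $\psi_1$ checks $N_0=0$, and $\psi_T$ checks $N_T=S|E(\Gamma)|$.

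Each of these checks is a circuit of size $O(\log T)$. With private auxiliary variables, it becomes a 3-CNF formula of size $O(\log T)$. Let $\Phi$ be the system given by Lemma 6. The terminals of node $i$ lie in layer $i$.

**The construction.** The graph $G$ has one vertex for each variable of $\Phi$. We add the following gadgets.

1. **Carriers.** For each edge $e$ of $\Gamma$, add a vertex $v_e$.

2. **Ports.** For each end $(e,i)$ and each $\ell$, write $u=u_{e,i,\ell}$ and $z=z_{e,i,\ell}$. Add the edges $v_eu$ and $uz$, and attach a new leaf to $z$. All three edges have weight $w_\ell$.

3. **Gates.** For each NAE constraint, add a vertex joined to its three variables by edges of weight $1$.

4. **Links.** For each inequality $x\ne y$, add two $4$-cycles $a_1b_1a_1'b_1'$ and $a_2b_2a_2'b_2'$, together with the edges $xa_1$, $a_1'a_2$ and $a_2'y$. All eleven edges have weight $1$. We call $xa_1$ and $a_2'y$ the *outer* edges of the link.

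Carriers have degree $2k$ and weighted degree $2S$. By Lemma 6(ii), all other vertices have degree at most $3$. If $G$ has $n_{\mathrm L}$ links and $n_{\mathrm G}$ gates, we set
$$B=7n_{\mathrm L}+2n_{\mathrm G}+4S\,|E(\Gamma)|.$$

**Lemma 8.** *If the eight inner vertices of a link are stable, then at least seven of its edges are cut. If exactly seven are cut, then $x\ne y$ and both outer edges are cut. Conversely, if $x\ne y$, then the inner vertices can be colored so that they are stable and exactly seven edges are cut.*

*Proof.* Consider one of the cycles $aba'b'$. If $a=a'$, then the stability of $b$ and $b'$ forces all four cycle edges to be cut.

If $a\ne a'$, call the cycle *split*. Then exactly two cycle edges are cut. The vertices $a$ and $a'$ have degree $3$, so each needs two cut edges. Hence each has exactly one cut edge on the cycle, and its third edge is cut as well.

If neither cycle is split, at least $8$ edges are cut. If exactly one is split, at least $4+2+2=8$ edges are cut. If both are split, exactly $2+2+3=7$ edges are cut. In this last case the colors alternate along the sequence $x,a_1,a_1',a_2,a_2',y$, so $x\ne y$.

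For the converse, alternate the colors along this sequence, and choose $b_1\ne b_1'$ and $b_2\ne b_2'$. ∎

**Lemma 9.** *If $\Gamma$ has a valid labeling, then $G$ has a stable cut of weight $B$.*

*Proof.* Take an assignment as in Lemma 7(b) and extend it to a solution of $\Phi$. Give each carrier $v_e$ the common color $\gamma$ of its two ends. Color each leaf opposite to its neighbor, each gate opposite to the majority of its neighbors, and each link as in Lemma 8.

Leaves, gates and inner vertices of links are stable. Every outer edge is cut, so every variable that is not a terminal is stable by Lemma 6(ii).

In each port we have $v_e\ne z$, so exactly one of the edges $v_eu$ and $uz$ is cut. Thus $u$ has cut weight $w_\ell+1$ out of $2w_\ell+1$. The vertex $z$ has at least the same cut weight, from its leaf and its link. Both are stable.

The edge $v_eu$ is cut exactly when $u=z$. So the carrier of $e=ij$ has cut weight $\sigma(e,i)+\sigma(e,j)=S$, and it is stable.

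Links contribute $7$ each to the cut, gates contribute $2$, and ports contribute $2w_\ell$. The total is $B$. ∎

**Lemma 10.** *If $G$ has a stable cut of weight at most $B$, then $\Gamma$ has a valid labeling.*

*Proof.* In a stable cut, each link contributes at least $7$ and each gate at least $2$. In each port, the edge to the leaf is cut. At least one of $v_eu$ and $uz$ is cut too, since otherwise $u$ would have cut weight at most $1$ out of $2w_\ell+1\ge3$.

These bounds concern disjoint sets of edges and add up to $B$. So all of them are attained.

By Lemma 8, all inequalities of $\Phi$ hold. Each gate has exactly two cut edges, so all NAE constraints hold. After exchanging the colors if necessary, we have $\rho=0$, and the terminals satisfy (C1)–(C3).

In each port, exactly one of $v_eu$ and $uz$ is cut, so $v_e\ne z$. Hence, for $e=ij$, both $\gamma(e,i)$ and $\gamma(e,j)$ equal the color of $v_e$. It also follows that $v_eu$ is cut exactly when $u=z$. The stability of $v_e$ now gives $\sigma(e,i)+\sigma(e,j)\ge S$. This is condition (c) of Lemma 7. ∎

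**Lemma 11.** *A path decomposition of $G$ of width $P+O(\log T)$ can be constructed in polynomial time.*

*Proof.* Assign each gate and each link to the layer of its constraint, and each leaf to the layer of its neighbor. Every layer then has $O(\log T)$ vertices.

Let bag $t$ contain layers $t-1$ and $t$, together with the carriers of all edges $ij$ of $\Gamma$ with $i\le t\le j$. There are at most $P+r$ such carriers. Every vertex appears in an interval of bags. An edge between a carrier and a terminal of node $i$ is covered by bag $i$. Every other edge lies within two consecutive layers. ∎

*Proof of Theorem 4.* We may assume $\varepsilon<1$. Choose $w_1,\dots,w_k\in\{1,\dots,W\}$ with $s(k,W)$ distinct subset sums, and take $Q=\{0,1\}\times\mathcal S$. Then $|Q|=\beta(\Delta,W)=:\beta$. Let $r$ be given by Lemma 5.

The graph $G$ has maximum degree at most $\max(2k,3)\le\Delta$, and its weights are at most $W$. By Lemmas 9–11, the assumed algorithm solves $(\beta,r)$-EDGE LABELING in time
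$$(\beta-\varepsilon)^{P+O(\log T)}T^{O(1)}=(\beta-\varepsilon)^PT^{O(1)}.$$
By Lemma 5, the pw-SETH is false. ∎

Theorem 4 also applies to treewidth, so we can compare it with Theorem 2. If $W\ge2^{k-1}$, then $\beta\ge2^{\Delta/2}$, and the base in Theorem 2(b) is $O(\Delta^6)\beta$. Otherwise, (1) shows that the base in Theorem 2(a) is $O(\Delta)\beta$. It is even $(1+o(1))\beta$ when $\Delta\to\infty$ and $\log W=o(\Delta)$.

## 4 Approximately Minimum Stable Cuts

In this section, cuts must be exactly stable and only their weight is approximated. We begin by removing the pseudo-polynomial factor from Theorem 2(b).

**Theorem 12.** *For every $\eta>0$, a stable cut of weight at most $1+\eta$ times the optimum can be found in time $R^{\mathrm{tw}+O(1)}(n+\log W+1/\eta)^{O(1)}$, where $R=O(\Delta^6\,2^{\Delta/2})$.*

*Proof.* Put $\mu=\eta\,w(E)/(2|E|)$ and $c(e)=\lfloor w(e)/\mu\rfloor$. Then $c(E)\le2|E|/\eta$. By (3), we can find a cut that is stable for $w$ and has minimum cost $c$ within the stated time. Its weight exceeds the optimum by at most $\mu|E|=\eta\,w(E)/2$, and the optimum is at least $w(E)/2$. ∎

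For the lower bounds, we need to enforce constraints without relying on an exact budget. A *balance equation* assigns positive integer coefficients to some vertices. It holds if the vertices of color $1$ carry exactly half of the total coefficient.

The $K_{2,n}$ reduction of [7] enforces one such equation with a pair of vertices that have the same neighbors. With binary weights, that reduction already has a gap of $2$. We enforce many equations by chaining such pairs together, with only a polynomial increase in the weights.

Let $G_0$ be a weighted graph, possibly with isolated vertices. Let $C_1,\dots,C_M$, with $M\ge1$, be balance equations on its vertices, and let $0<\eta\le1$. We build a graph $G'$ from $G_0$ as follows.

1. For $j=0,\dots,M$, add two *twins* $q_j$ and $q_j'$.
2. For $j\ge1$, join both twins to each vertex $x$ of $C_j$. The weight of these edges is $2M$ times the coefficient of $x$.
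3. For $j\ge1$, add the *chain edges* $q_{j-1}q_j$ and $q_{j-1}'q_j'$, each of weight $j$.
4. Let $U$ be the total weight of all edges so far, including those of $G_0$, and put $A=\lceil U/\eta\rceil$. Add two vertices, and join each of them to both $q_0$ and $q_0'$ by edges of weight $A$. Let $C_0$ be the equation saying that these two vertices have different colors.

**Lemma 13.** *If $G_0$ has a stable cut that satisfies $C_1,\dots,C_M$, then $G'$ has a stable cut of weight at most $2A+U$. Otherwise, every stable cut of $G'$ has weight at least $4A>(2-\eta)(2A+U)$.*

*Proof.* Suppose first that $q_j\ne q_j'$ for every $j$. Then exactly half of the new weight at each vertex of $G_0$ is cut. So such a vertex is stable in $G'$ if and only if it is stable in $G_0$.

Given a stable cut of $G_0$ that satisfies the equations, set $q_j=j\bmod2$ and $q'_j=1-q_j$, and satisfy $C_0$. Each twin has half of its weight to its equation cut, and all its chain edges are cut. The two vertices of $C_0$ each have one of their two edges cut. So the cut is stable, and its weight is at most $2A+U$.

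Conversely, take a stable cut of $G'$ of weight less than $4A$. Then $q_0\ne q_0'$, since otherwise the two vertices of $C_0$ would force all four edges of weight $A$ to be cut. We claim that $q_j\ne q_j'$ implies that $C_j$ holds and, if $j<M$, that $q_{j+1}\ne q_{j+1}'$.

Suppose that $C_j$ fails. Then, among the edges to the vertices of $C_j$, one of the twins has at least $2M$ more uncut weight than cut weight. For $j=0$ this uses $A\ge U\ge2M$. The chain edges at that twin weigh at most $2M-1$ in total, so it is unstable. Hence $C_j$ holds.

Both twins therefore have exactly half of their weight to $C_j$ cut, and each needs at least half of its chain weight to be cut. For $j<M$, the chain edge of weight $j+1$ is more than half of that weight, so it is cut at both twins. This gives $q_{j+1}\ne q_{j+1}'$ and proves the claim.

By induction, all equations hold and all pairs of twins are separated. So the restriction to $G_0$ is a stable cut satisfying the equations. Finally, $\eta A\ge U$ gives $(2-\eta)(2A+U)\le4A-\eta U<4A$. ∎

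The constraints of Lemma 6 can be written as balance equations with unit coefficients. An inequality says that exactly one of two variables is $1$. The constraint $\mathrm{NAE}(x,y,z)$ holds exactly when a new private variable $y'$ can be set so that two of $x,y,z,y'$ are $1$.

**Theorem 14.** *Fix $\Delta\ge6$, $0<\eta\le1$ and $\varepsilon>0$. On graphs of maximum degree at most $\Delta$ with weights $O(n^2)$, approximating MIN STABLE CUT within a factor $2-\eta$ is NP-hard. Under the pw-SETH, it cannot be done in time*
$$\big(2^{\lfloor\Delta/2\rfloor+1}-4-\varepsilon\big)^{\mathrm{pw}}n^{O(1)}.$$

*Proof.* Use the encoding of Section 3.2 with $w_\ell=2^{\ell-1}$ and $Q=\{0,1\}\times\{1,\dots,S-1\}$. Then $S=2^k-1$ and $|Q|=2^{k+1}-4$. Write $\Phi$ as balance equations $C_1,\dots,C_M$, ordered by layer. Let $G_0$ consist of the variables, carriers and ports, with no gates or links. We claim that $G_0$ has a stable cut satisfying the equations if and only if $\Gamma$ has a valid labeling.

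Given a valid labeling, color the variables, carriers and leaves as in Lemma 9. Every $u$ has exactly one of its two edges cut, every $z$ has its leaf edge cut, and every carrier has cut weight $S$. The remaining variables are isolated in $G_0$. So the cut is stable.

Conversely, take a stable cut of $G_0$ that satisfies the equations, and assume $\rho=0$. Then (C1)–(C3) hold. By (C2) and the choice of $Q$, every end has $\sigma(e,i)>0$, so it has a port with $u=z$. The stability of this $u$ forces $v_e\ne u$, which means that $v_e$ has color $\gamma(e,i)$.

Thus the two ends of each edge agree on $\gamma$, and every port has $v_e\ne z$. As in Lemma 10, the stability of $v_e$ gives $\sigma(e,i)+\sigma(e,j)\ge S$. Lemma 7 completes the proof of the claim.

Now form $G'$. Carriers have degree $2k$, terminals have degree $4$, and all other vertices have degree at most $6$. We have $U=O(n^2)$, so all weights are $O(n^2)$.

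Assign each pair of twins, and each private variable, to the layer of its equation. Assign the four vertices used for $C_0$ to layer $1$. Chain edges stay within consecutive layers, so the proof of Lemma 11 again gives width $P+O(\log T)$.

By Lemma 13, a $(2-\eta)$-approximation for $G'$ decides whether $\Gamma$ has a valid labeling. Both statements now follow from Lemma 5, where we may assume $\varepsilon<1$. ∎

By Theorem 1, the base in Theorem 14 is optimal up to an additive $4$. The same chain of twins also strengthens the ETH bounds of [7]. Recall that a vertex cover of size $\mathrm{vc}$ gives a path decomposition of width at most $\mathrm{vc}$.

**Theorem 15.** *Assume the ETH and fix $0<\eta\le1$. No algorithm approximates MIN STABLE CUT within a factor $2-\eta$*

*(i) in time $(nW)^{o(\mathrm{vc})}$ or $2^{o(\Delta\,\mathrm{vc})}(n+\log W)^{O(1)}$, even if $W=n^{O(1)}$ and $\Delta=O(\log n)$; or*

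*(ii) in time $f(\mathrm{vc})(nW)^{o(\mathrm{vc})}$, for any function $f$.*

*Proof.* Apply Lemma 6, with one layer and no terminals, to a 3-CNF formula with $m$ clauses. We obtain $m'=\Theta(m)$ balance equations with unit coefficients that are solvable exactly when the formula is satisfiable. Each equation has two or four variables, and each variable lies in at most three equations.

For an integer $\delta\ge1$, divide the equations into $M=\lceil m'/\delta\rceil$ groups of size at most $\delta$. Within a group, multiply the $i$-th equation by $3^i$, for $i=0,1,\dots$, and add the results. This gives one balance equation per group.

The number of ones in the $i$-th equation differs from its target by some $d_i\in\{0,\pm1,\pm2\}$. If $\sum_i3^id_i=0$, then the first nonzero $d_i$ would be divisible by $3$, which is impossible. So the combined equation is equivalent to its group.

Apply Lemma 13 to the edgeless graph on the variables and the $M$ combined equations. The twins form a vertex cover of $G'$, and we have
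$$n=\Theta(m),\qquad \mathrm{vc}=2M+2,\qquad \Delta\le4\delta+2,\qquad W=O(m^23^\delta).$$
A $(2-\eta)$-approximation for $G'$ decides whether the formula is satisfiable.

For (i), take $\delta=\lceil\log_2m\rceil$. Then both $\Delta\cdot\mathrm{vc}$ and $\mathrm{vc}\cdot\log(nW)$ are $O(m)$, so either algorithm would solve 3-SAT in time $2^{o(m)}$.

For (ii), take $\delta=\lceil m'/\kappa\rceil$ for a constant $\kappa$. Then $\mathrm{vc}\le2\kappa+2$ and $nW=2^{O(m/\kappa)}m^{O(1)}$. Given any $\varepsilon>0$, a sufficiently large $\kappa$ yields running time $2^{\varepsilon m}m^{O(1)}$, which contradicts the ETH. ∎

## 5 Unweighted Min Stable Cut

For unit weights, our bounds for pathwidth and treewidth coincide.

**Corollary 16.** *For every $\Delta\ge3$, UNWEIGHTED MIN STABLE CUT on graphs of maximum degree at most $\Delta$ can be solved in time $(2\lfloor\Delta/2\rfloor+2)^{\mathrm{tw}}n^{O(1)}$. Under the pw-SETH, it cannot be solved in time $(2\lfloor\Delta/2\rfloor+2-\varepsilon)^{\mathrm{pw}}n^{O(1)}$ for any $\varepsilon>0$. It is NP-hard for $\Delta=3$.*

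*Proof.* We have $\beta(\Delta,1)=2\lfloor\Delta/2\rfloor+2$, so the first two statements are Theorems 2(a) and 4 with $W=1$. For $\Delta=3$ and $W=1$, the construction of Section 3.2 is a polynomial-time reduction from $(4,r)$-EDGE LABELING, which is NP-hard by Lemma 5. ∎

The degree bound is sharp. Graphs of maximum degree $2$ have pathwidth at most $2$, so Theorem 1 solves them in polynomial time, even with weights.

## 6 Conclusions

Under the pw-SETH, the base of MIN STABLE CUT for pathwidth is now known for every bound on the degree and the weights. Two questions remain for treewidth. The first is whether $\beta(\Delta,W)$ can be attained exactly when $W>1$. The second is whether the constant $1/2$ can be attained for the exact optimum with binary weights. Our joins use subtraction, so they depend polynomially on the costs, and in that setting the bound derived from [9] is still the best we know. It would also be interesting to decide whether the factor-two threshold persists for unweighted graphs of bounded degree.
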